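\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\tab}[4]{\begin{array}{|c|c|}\hline #1&#2\\ \hline #3&#4\\ \hline\end{array}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
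\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\newtheorem*{CountThm}{Theorem \ref{thm:count}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title[Degenerations and totally real secant planes]{Degenerations and totally real secant planes\\ to curves in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macdonald's formula counts the $e$-secant $(e-f-1)$-planes to a curve of genus $g$ and degree $d$ in $\PP^r$, when finitely many are expected. It contains the formulas of Cayley for quadrisecant lines, of Berzolari for trisecant lines, and of Castelnuovo for secant planes of codimension two. We answer Fulton's question on real solutions for all of these problems in the Brill--Noether range. Whenever $\rho(g,r,d)\ge 0$, there is a real curve for which the count is attained, every secant plane is real, and every one of its $e$ points on the curve is real.

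The curve is a smoothing of a chain of elliptic and rational curves, and its secant planes are indexed by fillings of a rectangle that we call \emph{secant tableaux}. Along the way we show that Macdonald's number equals the number of these tableaux. For special linear series, this replaces an alternating sum by a positive, multiplicity-free rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, let $L$ be a line bundle of degree $d$ on $C$, and let $V\subseteq H^0(C,L)$ be a subspace of dimension $r+1$. Write $C_e$ for the $e$-th symmetric product of $C$, and $V(-D)$ for the space of sections in $V$ that vanish on a divisor $D$. For $0<f<e$, the \emph{secant scheme} is the determinantal subscheme
\[
\Sec(V)=\{D\in C_e : D \text{ imposes at most } e-f \text{ conditions on } V\}.
\]
If $V$ embeds $C$ in $\PP^r$, its points are the divisors of degree $e$ lying in an $(e-f-1)$-plane.

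The expected dimension of $\Sec(V)$ is $e-kf$, where $k=r+1-e+f$. This paper concerns the enumerative case, in which that dimension is zero. So we fix integers $k\ge2$, $f\ge1$, $g\ge0$ and $d$, and we set
\begin{equation}\label{eq:notation}
e=kf,\qquad m=e-f,\qquad n=r+1=m+k,\qquad s=g-d+r,\qquad \rho=g-ns.
\end{equation}
Here $\rho$ is the Brill--Noether number, and \textbf{we assume throughout that $\rho\ge0$}. This is the condition for a general curve of genus $g$ to carry a series of degree $d$ and dimension $r$.

When $\Sec(V)$ is finite, its length is a number $N=N(k,f;g,d)$ computed by Macdonald \cite{Macdonald}; see also \cite[Chapter VIII]{ACGH}. The best-known case is $k=f=2$, where $N$ is Cayley's number of quadrisecant lines to a space curve.

\subsection{Real secant planes}

Fulton \cite[p.~55]{Fulton84} asked how many solutions of an enumerative problem can be real. All of them can be real for Steiner's problem of $3264$ conics \cite{RTV}, for Schubert problems on Grassmannians \cite{Vakil}, and for conics meeting linear subspaces of $\PP^n$ \cite{BP}. On the other hand, by a theorem of Klein, at most a third of the flexes of a smooth plane curve are real. See \cite{Sottile} for a survey.

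For secant planes one can ask for more than reality, because a real plane may meet a real curve in pairs of conjugate points. We call $D\in\Sec(V)$ \defn{totally real} if it is a sum of $e$ distinct real points. For $r=2$ the totally real divisors are the nodes with two real branches, and plane curves having only such nodes are known to exist \cite{Shustin}. In space, Aslam et al.\ \cite{Aslam} recently showed by certified computation that the ten common chords of two twisted cubics can all be totally real. We know of no earlier result that treats Macdonald's problem in arbitrary degree and genus for any $r\ge3$. Our main theorem treats every $r$.

\begin{thm}\label{thm:main}
Assume $\rho\ge0$. There are a smooth real curve $C$ of genus $g$, a real line bundle $L$ of degree $d$, and a real subspace $V\subseteq H^0(C,L)$ of dimension $r+1$, such that the complex scheme $\Sec(V)$ consists of $N$ reduced points, all of them totally real.

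If $r\ge3$, one can moreover choose $V$ to embed $C$ in $\PP^r$. There are then exactly $N$ complex $(e-f-1)$-planes meeting $C$ in a scheme of length at least $e$. Each of them is real, and its intersection with $C$ consists of exactly $e$ reduced real points.
\end{thm}

\subsection{Degenerations and secant tableaux}

We obtain $C$ by smoothing a chain of curves $Z_1\cup\cdots\cup Z_M$. The components are prescribed by a word, in which $\sR$ stands for a rational curve and the letters $\sE,\sS_0,\ldots,\sS_r$ stand for elliptic curves.

\begin{definition}\label{def:schedule}
The \defn{schedule} is the word
\[
\sR^{-s}\,\sE^{g}\quad\text{if } s\le0,\qquad\qquad
\sE^{\rho}\,(\sS_0\sS_1\cdots\sS_r)^{s}\quad\text{if } s>0,
\]
where exponents denote repetition. We write $M$ for its length.
\end{definition}

Let $(f^k)$ be the rectangular partition with $k$ rows of length $f$. For $\lambda\in\NN^k$ and $1\le i\le k$, put
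\begin{equation}\label{eq:u}
u_i(\lambda)=|\lambda|-\lambda_i+i-1 .
\end{equation}

\begin{definition}[Secant tableaux]\label{def:tableau}
A \defn{secant tableau} is a chain of partitions
\[
\varnothing=\lambda^0\subseteq\lambda^1\subseteq\cdots\subseteq\lambda^M=(f^k)
\]
in which each step $\lambda^j/\lambda^{j-1}$ obeys the rule attached to the $j$-th letter of the schedule:
\begin{itemize}
\item[$\sR$:] add at most one box to each row;
\item[$\sE$:] add at most one box in total;
\item[$\sS_h$:] add at most one box in total, and do not add it to a row $i$ with $u_i(\lambda^{j-1})=h$.
\end{itemize}
We write $\Tab$ for the set of secant tableaux, and we draw one by writing $j$ in the boxes of $\lambda^j/\lambda^{j-1}$.
\end{definition}

\begin{thm}\label{thm:count}
Assume $\rho\ge0$. Then $N=|\Tab|$.
\end{thm}

For $s\le0$ this follows quickly from Macdonald's formula and the Pieri rule. For $s>0$ Macdonald's formula is an alternating sum, and the rule $\sS_h$ describes what survives the cancellation.

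To prove Theorem \ref{thm:main}, we attach a totally real point of $\Sec(V)$ to each secant tableau. The divisor has one point near $Z_j$ for every box containing $j$. On each component we solve a small explicit problem, and Hensel's lemma glues the solutions. Theorem \ref{thm:count} then shows that no secant plane has been missed.

The method has several precedents. Our degenerate series is a limit linear series in the sense of Eisenbud and Harris \cite{EH86}, although we construct its smoothing directly. Chains of elliptic curves go back to Welters \cite{Welters}, and Osserman \cite{Osserman} used limit linear series to produce real linear series. The closest earlier work on the enumeration is that of Cotterill, He and Zhang \cite{CHZ}, who derive combinatorial formulas for secant planes by counting inclusions of limit linear series. We avoid classifying such inclusions and computing their multiplicities. In their place we use Theorem \ref{thm:count} and a dimension theorem of Farkas \cite{Farkas}.

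\begin{example}[Five real quadrisecants]
Let $k=f=2$, $g=6$ and $d=8$, so that $r=3$, $s=1$ and $\rho=2$. The schedule is $\sE\,\sE\,\sS_0\sS_1\sS_2\sS_3$, and the secant tableaux are
\[
\tab1234\qquad\tab1235\qquad\tab1245\qquad\tab1324\qquad\tab1325
\]
For instance, the last box is added to row $2$ of $(2,1)$, and $u_2(2,1)=3$. It therefore cannot be added at the letter $\sS_3$, which is why $6$ never appears. Cayley's formula below also gives $5$.
\end{example}

\subsection{Application to the classical formulas}

Taking $(k,f)=(2,2)$, $(3,1)$ and $(2,r-1)$ in Theorem \ref{thm:main} gives the following.

\begin{corollary}
Let $g\ge0$.
\begin{enumerate}
\item If $4d\ge3g+12$, there is a smooth real curve of degree $d$ and genus $g$ in $\PP^3$ with exactly
\[
\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{g(d^2-7d+13-g)}{2}
\]
quadrisecant lines (Cayley's number), each meeting it in four real points.
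\item If $5d\ge4g+20$, there is a smooth real curve of degree $d$ and genus $g$ in $\PP^4$ with exactly $\binom{d-2}{3}-g(d-4)$ trisecant lines (Berzolari's number), each meeting it in three real points.
\item If $r\ge3$ and $\rho\ge0$, there is a smooth real curve of degree $d$ and genus $g$ in $\PP^r$ that attains Castelnuovo's number of $(2r-2)$-secant $(r-2)$-planes, each meeting it in $2r-2$ real points.
\end{enumerate}
\end{corollary}

\subsection{Outline of paper}

Section \ref{sec:background} collects the results that we quote and rewrites Macdonald's formula in terms of Schur polynomials. Section \ref{sec:tableaux} is combinatorial and proves Theorem \ref{thm:count}. Section \ref{sec:limits} constructs the degeneration and proves Theorem \ref{thm:main}. Section \ref{sec:open} lists some questions that remain open.

\section{Background}\label{sec:background}

\subsection{Simple secants}

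Let $(C,L,V)$ be defined over a field of characteristic zero, and consider the incidence scheme
\[
Y(V)=\{(U,x_1,\ldots,x_e)\in\Gr(k,V)\times C^e:\ \text{every section in $U$ vanishes at every } x_b\}.
\]
It is locally cut out by $ke$ equations in a smooth variety of dimension
\begin{equation}\label{eq:square}
km+e=k(e-f)+kf=ke.
\end{equation}

\begin{definition}
A \defn{simple secant} of $V$ is a point of $Y(V)$ at which the Zariski tangent space is zero and the points $x_1,\ldots,x_e$ are distinct.
\end{definition}

\begin{lemma}\label{lem:simple}
If $(U,x_1,\ldots,x_e)$ is a simple secant and $D=\sum x_b$, then $D\in\Sec(V)$ and $U=V(-D)$. A real simple secant persists under every sufficiently small real deformation of $(C,L,V)$.
\end{lemma}

\begin{proof}
Since $U\subseteq V(-D)$, the divisor $D$ imposes at most $n-k=m$ conditions. If the inclusion were strict, $U$ could move with the $x_b$ fixed, and the point would not be isolated. The last statement follows from \eqref{eq:square} and the implicit function theorem.
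\end{proof}

\subsection{Macdonald's formula}

We work with power series in $y_1,\ldots,y_k$. Let $p_1=y_1+\cdots+y_k$. We write $s_\lambda$ for a Schur polynomial, and $[s_\lambda]\,G$ for its coefficient in a symmetric power series $G$. The next statement is a form of Macdonald's formula; we recall the computation in order to fix conventions.

\begin{prop}\label{prop:macdonald}
If $\Sec(V)$ is finite, its length is
\begin{equation}\label{eq:N}
N=[s_{(f^k)}]\ (1+p_1)^g\prod_{i=1}^k(1+y_i)^{-s}.
\end{equation}
\end{prop}

\begin{proof}
Let $L^{[e]}$ be the rank $e$ bundle on $C_e$ with fiber $H^0(L|_D)$ at $D$. Then $\Sec(V)$ is the locus where $V\otimes\cO\to L^{[e]}$ has rank at most $m$. By the Porteous formula \cite[Theorem 14.4]{FultonIT}, its length is the degree of $\det(c_{f+j-i})_{1\le i,j\le k}$, where $c_a=c_a(L^{[e]})$. In terms of the standard divisor classes $x$ and $\theta$ on $C_e$, one has \cite[Chapter VIII]{ACGH}
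\[
c(L^{[e]})=(1-x)^{-A}\exp\Big(\frac{\theta}{1-x}\Big),\qquad
\int_{C_e}x^{e-a}\,\frac{\theta^a}{a!}=\binom ga,
\]
where $A=d-e+1-g=k-f-s$.

By homogeneity we may set $x=1$, so that $c_a=[t^a]\,(1-t)^{-A}\exp(\theta t/(1-t))$. Substituting $t=y/(1+y)$ in the corresponding residue gives $c_a=[y^a]\,(1+y)^{A+a-1}\exp(\theta y)$. Hence, with $G(y)=\sum G_ay^a=(1+y)^{-s}\exp(\theta y)$,
\[
c_{f+j-i}=[y^{f+j-i}]\ (1+y)^{k-i}(1+y)^{j-1}G(y).
\]
This matrix arises from $(G_{f+j-i})$ by adding to each row a combination of the later rows, and to each column a combination of the earlier columns. So its determinant is
\[
\det(G_{f+j-i})=[s_{(f^k)}]\prod_iG(y_i)=[s_{(f^k)}]\ \exp(\theta p_1)\prod_i(1+y_i)^{-s},
\]
by the Cauchy and Jacobi--Trudi identities. Integration replaces $\exp(\theta p_1)$ by $(1+p_1)^g$.
\end{proof}

\subsection{General linear series}

We quote two theorems about a general complex curve $C$ of genus $g\ge2$ and a general point $(L,V)$ of any component of the variety of linear series $G^r_d(C)$.

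\begin{thm}[Farkas \cite{Farkas}]\label{thm:farkas}
The scheme $\Sec(V)$ is empty or of pure dimension $e-f(r+1-e+f)$. In the situation \eqref{eq:notation}, it is therefore finite.
\end{thm}

\begin{thm}[Eisenbud--Harris \cite{EH83}]\label{thm:EH}
If $r\ge3$, then $V$ embeds $C$ in $\PP^r$.
\end{thm}

We use them through the following lemma. The \defn{Petri map} of $(C,L,V)$ is the multiplication map $V\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$.

\begin{lemma}\label{lem:perturb}
Let $(C,L,V)$ be real, with $C(\RR)\ne\varnothing$ and with injective Petri map. Then it has arbitrarily small real deformations for which the secant scheme is finite and, if $r\ge3$, the series is an embedding.
\end{lemma}

\begin{proof}
Suppose $g\ge2$. Realize $C$ as a fiber over a real point of a family of pointed curves, whose base $B$ is a smooth real variety mapping smoothly to $\mathcal M_g$. (One may use pointed tricanonical curves.) Let $\mathcal G\to B$ be the relative scheme of linear series of degree $d$ and dimension $r$. It is determinantal, so all of its components have dimension at least $\dim B+\rho$. Since the Petri map is injective, the fiber $G^r_d(C)$ has tangent space of dimension $\rho$ at $(L,V)$ \cite[Proposition IV.4.1]{ACGH}. Hence $\mathcal G\to B$ is smooth at this point. The nearby real points are then Zariski dense in a component of $\mathcal G$ dominating $\mathcal M_g$, and Theorems \ref{thm:farkas} and \ref{thm:EH} apply.

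Suppose $g\le1$. We fix $C$ and $L$ and move $V$ in the real Grassmannian of $H^0(L)$. If $d\le e$, then $h^0(L(-D))\le1<k$ for all $D\in C_e$, so $\Sec(V)$ is empty. If $d>e$, then $h^1(L(-D))=0$ for all $D\in C_e$. So $H^0(L)$ generates $L^{[e]}$, and $\Sec(V)$ is finite for general $V$ by Kleiman's transversality theorem \cite{Kleiman}. Finally, if $r\ge3$ then $L$ is very ample, and a general projection to $\PP^r$ is an embedding.
\end{proof}

\section{Secant tableaux}\label{sec:tableaux}

We begin with the basic properties of the numbers \eqref{eq:u}. We write $u(\lambda)=\{u_1(\lambda),\ldots,u_k(\lambda)\}$.

\begin{lemma}\label{lem:u}
Let $\mu\subseteq\lambda\subseteq(f^k)$ be partitions.
\begin{enumerate}
\item We have $0\le u_1(\lambda)<\cdots<u_k(\lambda)\le r$, and the set $u(\lambda)$ determines $\lambda$.
\item We have $u(\varnothing)=\{0,\ldots,k-1\}$ and $u((f^k))=\{m,\ldots,r\}$.
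\item The difference $u_i(\lambda)-u_i(\mu)$ is the number of boxes of $\lambda/\mu$ outside row $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $u_i(\lambda)-(i-1)$ counts the boxes of $\lambda$ outside row $i$. It is weakly increasing in $i$, and it is at most $f(k-1)=m$. This gives (2), (3) and the inequalities in (1). Finally, $\sum_iu_i(\lambda)=(k-1)|\lambda|+\binom k2$. As $k\ge2$, the set $u(\lambda)$ determines $|\lambda|$, and then each $\lambda_i$.
\end{proof}

The main step toward Theorem \ref{thm:count} is to compute the effect of one block $\sS_0\cdots\sS_r$ of the schedule. The cancellation comes from exchanging the tails of two paths, as in Gessel and Viennot \cite{GV}.

\begin{prop}\label{prop:block}
Let $\mu,\lambda\subseteq(f^k)$ be partitions. Then
\[
[s_\lambda]\ \frac{(1+p_1)^n}{\prod_i(1+y_i)}\,s_\mu
\]
is the number of chains of partitions $\mu=\nu^0\subseteq\nu^1\subseteq\cdots\subseteq\nu^n=\lambda$ in which $\nu^{h+1}/\nu^h$ obeys the rule $\sS_h$ for each $h=0,\ldots,r$.
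\end{prop}

\begin{proof}
Let $\delta=(k-1,\ldots,1,0)$, and let $\Alt$ be the signed sum over all permutations of the variables. For every symmetric power series $G$ we have
\begin{equation}\label{eq:alt}
[s_\lambda]\,(Gs_\mu)=[y^{\lambda+\delta}]\,\Alt(G\,y^{\mu+\delta}).
\end{equation}

Consider words $w=w_0w_1\cdots w_r$ in the letters $0,1,\ldots,k$. For $0\le h\le n$, let $\nu^h\in\NN^k$ be the vector whose $i$-th entry is $\mu_i$ plus the number of letters $i$ among $w_0,\ldots,w_{h-1}$. Define the \defn{position} of row $i$ at time $h$ to be
\[
z_i^h=u_i(\nu^h)-h.
\]
The initial positions are distinct and nonnegative. The letter $0$ lowers every position by one, while a letter $i\ge1$ lowers the position of row $i$ by one and fixes the others. Also, $z_i^h=z_j^h$ if and only if the $i$-th and $j$-th entries of $\nu^h+\delta$ agree.

Call $w$ \defn{allowed} if $w_h=i\ge1$ implies $z_i^h\neq0$. Give an allowed word the weight
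\[
W(w)=y^{\mu+\delta}\prod_{h=0}^r\gamma_h,\qquad
\gamma_h=\begin{cases}y_i&\text{if } w_h=i\ge1,\\[2pt] 1+\sum_{i\,:\,z_i^h=0}y_i&\text{if } w_h=0.\end{cases}
\]
After any prefix, the factors $\gamma_h$ of the allowed next letters add up to $1+p_1$. Therefore
\begin{equation}\label{eq:sumW}
\sum_{w\text{ allowed}}W(w)=(1+p_1)^n\,y^{\mu+\delta}.
\end{equation}

Say that $w$ has a \defn{collision} at time $h$ if two rows have the same position at that time. Suppose that an allowed word has no collision before time $h$. Then at each earlier time at most one row is at position $0$, and a row can pass from $0$ to $-1$ only by the letter $0$. Hence
\begin{equation}\label{eq:prefix}
y^{\mu+\delta}\prod_{h'<h}\gamma_{h'}=y^{\nu^h+\delta}\prod_{l\,:\,z_l^h<0}(1+y_l).
\end{equation}

Now let $w$ be an allowed word with a collision. Let $h$ be the first time at which one occurs, and let $i<j$ be the lexicographically first pair with $z_i^h=z_j^h$. Exchange the letters $i$ and $j$ in $w_h\cdots w_r$ to get a word $w'$. This exchanges the positions of rows $i$ and $j$ from time $h$ on. So $w'$ is allowed, and $w\mapsto w'$ is an involution. The right side of \eqref{eq:prefix} is symmetric in $y_i$ and $y_j$, so $W(w')$ is obtained from $W(w)$ by exchanging these two variables. Thus $\Alt W(w')=-\Alt W(w)$, and in particular $\Alt W(w)=0$ if $w'=w$. The words with a collision therefore cancel when we apply $\Alt$ to \eqref{eq:sumW}. Using \eqref{eq:prefix} with $h=n$ for the other words, and dividing by the symmetric polynomial $\prod(1+y_l)$, we get
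\begin{equation}\label{eq:survivors}
\Alt\Big(\frac{(1+p_1)^n}{\prod_l(1+y_l)}\,y^{\mu+\delta}\Big)
=\sum_{\substack{w\text{ allowed,}\\ \text{no collision}}}\Alt\Big(y^{\nu^n+\delta}\prod_{l\,:\,z_l^n\ge0}(1+y_l)^{-1}\Big).
\end{equation}
A word has no collision exactly when every $\nu^h$ is a partition, because the entries of $\nu^h+\delta$ change one at a time and by one.

It remains to extract the coefficient of $y^{\lambda+\delta}$. For $\nu\in\NN^k$, the total degree of $y^{\nu+\delta}$ in the variables other than $y_l$ is $u_l(\nu)+\kappa$, where $\kappa=|\delta|-k+1$. By Lemma \ref{lem:u}(1), the monomial $y^{\lambda+\delta}$ and all of its permutations have degree at most $r+\kappa$ in any $k-1$ of the variables. If $z_l^n\ge0$, then $u_l(\nu^n)\ge r+1$. Every monomial inside the corresponding $\Alt$ in \eqref{eq:survivors} then has degree greater than $r+\kappa$ in the variables other than $y_l$, so this word contributes nothing.

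Each remaining word contributes $1$ if $\nu^n=\lambda$, and $0$ otherwise. Conversely, $\nu^n=\lambda$ implies $z_l^n<0$ for all $l$. By \eqref{eq:alt}, the desired coefficient thus counts the allowed words without collision that end at $\lambda$. These are the chains in the statement.
\end{proof}

\begin{CountThm}
Assume $\rho\ge0$. Then $N=|\Tab|$.
\end{CountThm}

\begin{proof}
The series in \eqref{eq:N} factors as
\[
\Big(\prod_i(1+y_i)\Big)^{-s}(1+p_1)^g\quad\text{if } s\le0,\qquad\quad
(1+p_1)^{\rho}\Big(\frac{(1+p_1)^n}{\prod_i(1+y_i)}\Big)^{s}\quad\text{if } s>0,
\]
where all outer exponents are nonnegative. Multiply $s_\varnothing=1$ by these factors one at a time. A symmetric power series times $s_\mu$ involves only those $s_\lambda$ with $\lambda\supseteq\mu$, so we may discard at each stage the partitions not contained in $(f^k)$. By the Pieri rule, multiplication by $\prod(1+y_i)$ follows the rule $\sR$, and multiplication by $1+p_1$ follows the rule $\sE$. By Proposition \ref{prop:block}, each remaining factor follows the rules $\sS_0,\ldots,\sS_r$ in turn.
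\end{proof}

\section{Limiting secant planes on chains of curves}\label{sec:limits}

If $M=0$, then $g=0$ and $d=r$. In this case $N=0$, and the rational normal curve satisfies Theorem \ref{thm:main}. We assume from now on that $M\ge1$.

\subsection{The chain}

For $0\le i\le r$ and $1\le j\le M$, let $\epsilon_{ij}=0$ if the $j$-th letter of the schedule is $\sS_i$, and let $\epsilon_{ij}=1$ otherwise. For $0\le j\le M$ put
\[
\alpha_i^j=i+\epsilon_{i1}+\cdots+\epsilon_{ij}.
\]
These will be the vanishing orders of our series at the nodes. If the $j$-th letter is $\sS_h$, then $\alpha_0^{j-1},\ldots,\alpha_r^{j-1}$ are consecutive integers, except for a jump $\alpha_h^{j-1}-\alpha_{h-1}^{j-1}=2$ when $h\ge1$. Before any other letter, and at the end of the schedule, they are consecutive. In particular:
\begin{gather}
\alpha_0^j<\alpha_1^j<\cdots<\alpha_r^j\ \text{ for all } j,\qquad \alpha_i^0=i,\qquad \alpha_i^M=d-r+i;\label{eq:alpha}\\
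\text{if the $j$-th letter is $\sS_h$, then $\alpha_h^{j-1}-\alpha_i^{j-1}\notin\{0,1\}$ for all $i\ne h$.}\label{eq:gap}
\end{gather}

We now choose a real curve $Z_j$ with two real points $q_{j-1},q_j$, and a real point $z_{ij}\in Z_j$ for each $i$ with $\epsilon_{ij}=1$.
\begin{itemize}
\item If the $j$-th letter is $\sR$, let $Z_j=\PP^1$ with coordinate $x$, and let $q_{j-1}=0$, $q_j=\infty$ and $z_{ij}=i+1$.
\item Otherwise, let $Z_j$ be a real elliptic curve with origin $q_j$, and let $q_{j-1}$ be a real point of infinite order. Using the group law, let $z_{ij}=(\beta_j-\alpha_i^{j-1})\cdot q_{j-1}$, where $\beta_j=-1$ for the letter $\sE$ and $\beta_j=\alpha_h^{j-1}$ for the letter $\sS_h$.
\end{itemize}
By \eqref{eq:alpha} and \eqref{eq:gap}, the points $z_{ij}$ are distinct and lie in $Z_j^\circ=Z_j\setminus\{q_{j-1},q_j\}$. For fixed $j$, the degree zero divisors
\[
A_{ij}=\alpha_i^{j-1}q_{j-1}-\alpha_i^jq_j+\epsilon_{ij}z_{ij},\qquad 0\le i\le r,
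\]
are linearly equivalent to one another. Indeed, in the elliptic case each of them sums to $\beta_j\cdot q_{j-1}$ in the group law.

Glue $Z_j$ to $Z_{j+1}$ at $q_j$ for $1\le j<M$. The resulting chain has $g$ elliptic components, so it has arithmetic genus $g$. Let $R=\RR[[t]]$ and $K=\RR((t))$. There is a regular scheme $\cX$, proper and flat over $R$, whose special fiber is this chain and whose generic fiber $C_K$ is smooth \cite[Appendix B]{Baker}. Choose sections $\mathbf q_0$ and $\mathbf q_M$ through $q_0$ and $q_M$. Let $\cX_j^\circ\subset\cX$ be the complement of these two sections and of all components of the chain other than $Z_j$. It is smooth over $R$, with special fiber $Z_j^\circ$.

\subsection{Smoothing the linear series}

\begin{prop}\label{prop:series}
There are a line bundle $\cL$ on $\cX$, whose restriction $L_K$ to $C_K$ has degree $d$, and linearly independent sections $\varphi_0,\ldots,\varphi_r$ of $L_K$, with the following properties. Define $\varphi_{i1}=\varphi_i$ and
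\begin{equation}\label{eq:frames}
\varphi_{i,j+1}=t^{\alpha_i^j}\varphi_{ij}\qquad(1\le j<M).
\end{equation}
\begin{enumerate}
\item The section $\varphi_{ij}$ is regular on $\cX_j^\circ$. It restricts to a nonzero rational section $\sigma_{ij}$ of $\cL|_{Z_j}$, with divisor $A_{ij}$ if $j<M$ and $A_{iM}+dq_M$ if $j=M$.
\item The Petri map of $V_K=\langle\varphi_0,\ldots,\varphi_r\rangle$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Given sections $\mathbf z_{ij}$ of $\cX_j^\circ$, one for each pair with $\epsilon_{ij}=1$, form the divisors
\[
\mathcal D_i=i\,\mathbf q_0+(r-i)\,\mathbf q_M+\sum_j\epsilon_{ij}\,\mathbf z_{ij}-\sum_jw_{ij}Z_j,
\qquad w_{ij}=\alpha_i^1+\cdots+\alpha_i^{j-1}.
\]
The divisor $\mathcal D_i+w_{ij}\operatorname{div}(t)$ does not contain $Z_j$, and it contains $Z_{j-1}$ and $Z_{j+1}$ with multiplicities $\alpha_i^{j-1}$ and $-\alpha_i^j$. If each $\mathbf z_{ij}$ passes through $z_{ij}$, its restriction to $Z_j$ is therefore the divisor named in (1); for $j=1$ and $j=M$ this uses \eqref{eq:alpha}. In particular, for any choice of the sections, $\mathcal D_i-\mathcal D_0$ has degree zero on every component.

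The scheme $\mathcal J=\Pic^0_{\cX/R}$ is smooth and separated over $R$ \cite[Section 9.4]{BLR}, and its special fiber is the product of the elliptic components. We obtain a morphism of smooth $R$-schemes
\[
\Phi:\prod_{\epsilon_{ij}=1}\cX_j^\circ\longrightarrow\mathcal J^r,\qquad
(\mathbf z_{ij})\longmapsto\big(\cO(\mathcal D_i-\mathcal D_0)\big)_{1\le i\le r}.
\]
It sends the point $(z_{ij})$ to $0$, because the $A_{ij}$ are linearly equivalent for fixed $j$. On the special fiber, the component of $\Phi$ with values in $Z_j^r$ is, up to translation, the map $(a_0,\ldots,a_r)\mapsto(a_i-a_0)_{i\ge1}$, in which $a_h$ is held constant if the letter is $\sS_h$. This map is a submersion in either case. So $\Phi$ is smooth at $(z_{ij})$, and by Hensel's lemma this point lifts to an $R$-point of $\Phi^{-1}(0)$.

For these sections the divisors $\mathcal D_i$ are linearly equivalent. Let $\cL=\cO(\mathcal D_0)$, and let $\varphi_i$ be a rational section with divisor $\mathcal D_i$. On $C_K$ this divisor is effective of degree $d$. The $\varphi_i$ are independent, since $\varphi_i$ vanishes to order exactly $i$ at $\mathbf q_0$. As $\varphi_{ij}=t^{w_{ij}}\varphi_i$, statement (1) holds.

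For (2), note that $\Phi$ is also smooth at the generic point of our $R$-point. The transpose of its differential is thus injective. By the usual description of the differential of the Abel--Jacobi map, this says the following: if $\omega_0,\ldots,\omega_r$ are regular differentials on $C_K$ with sum zero, and each $\omega_i$ vanishes at all of the points $\mathbf z_{ij}$, then every $\omega_i$ is zero. If $\sum\varphi_i\otimes\tau_i$ lies in the kernel of the Petri map, we apply this to $\omega_i=\varphi_i\tau_i$ and find that every $\tau_i$ is zero.
\end{proof}

\subsection{Secant planes on one component}

Index the coordinates of $\RR^n$ by $0,\ldots,r$. For a $k$-subset $I$ of the indices, let $G_I\subset\Gr(k,n)$ be the open chart on which the Pl\"ucker coordinate $I$ is nonzero. A point of $G_I$ has a unique basis of the form
\[
\mathbf e_u+\sum_{v\notin I}B_{uv}\,\mathbf e_v\qquad(u\in I),
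\]
and the $km$ entries $B_{uv}$ are coordinates on $G_I$. The two opposite Schubert cells in this chart are
\[
\Omega^-(I)=\{B_{uv}=0\text{ for } v<u\},\qquad \Omega^+(I)=\{B_{uv}=0\text{ for } v>u\}.
\]
Thus $I$ records the first nonzero coordinates of the vectors of a subspace in $\Omega^-(I)$, and the last nonzero coordinates for a subspace in $\Omega^+(I)$.

Fix a secant tableau $(\lambda^j)$, and put $I_j=u(\lambda^j)$ and $a_j=|\lambda^j/\lambda^{j-1}|$. On the $j$-th component, we regard a vector $c\in\RR^n$ as the section $\sum c_i\sigma_{ij}$. Define the scheme
\[
Y_j=\big\{(U,x_1,\ldots,x_{a_j})\in\big(\Omega^-(I_{j-1})\cap\Omega^+(I_j)\big)\times(Z_j^\circ)^{a_j}:\ U\text{ vanishes at every } x_b\big\}.
\]

On rational components, the real points will be the roots of a polynomial of Laguerre type. Let $\Lambda$ be the linear functional on polynomials given by
\[
\Lambda(F)=\int_0^\infty F(x)\exp(-x)\,dx,\qquad\text{so that}\quad\Lambda(x^i)=i!.
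\]
The proof of real-rootedness below is the standard one for biorthogonal polynomials; compare \cite{IN}.

\begin{lemma}\label{lem:laguerre}
Let $J$ be a set of $a$ nonnegative integers. Over any commutative $\RR$-algebra there is a unique monic polynomial $P$ of degree $a$ with $\Lambda(x^uP)=0$ for all $u\in J$. It has real coefficients and $a$ distinct positive roots, and $\Lambda(x^uP)\ne0$ for every nonnegative integer $u\notin J$.
\end{lemma}

\begin{proof}
If $P=\sum P_bx^b$, then $\Lambda(x^uP)=u!\,Q(u)$, where $Q(u)=\sum P_b\,(u+1)\cdots(u+b)$. The map $P\mapsto Q$ is a bijection on monic polynomials of degree $a$, and the conditions say that $Q(u)=\prod_{v\in J}(u-v)$. This proves everything except the statement about the roots.

Suppose that $P$ changes sign at only $b<a$ points of $(0,\infty)$. Some nonzero linear combination $H$ of $b+1$ of the monomials $x^u$, $u\in J$, vanishes at these points. By Descartes' rule of signs they are simple roots of $H$, and $H$ has no other positive root. Then $HP$ does not change sign on $(0,\infty)$, which contradicts $\Lambda(HP)=0$.
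\end{proof}

\begin{lemma}\label{lem:local}
The scheme $Y_j$ has a real point at which the tangent space is zero and the $x_b$ are distinct.
\end{lemma}

\begin{proof}
Write $a=a_j$, $\sigma_i=\sigma_{ij}$, $u_i=u_i(\lambda^{j-1})$ and $v_i=u_i(\lambda^j)$. Call row $i$ \defn{short} if it receives a box at step $j$, and \defn{long} otherwise. By Lemma \ref{lem:u}(3), $v_i-u_i$ equals $a-1$ for a short row and $a$ for a long row. There are exactly $a$ short rows. Since the $v_i$ are distinct,
\begin{equation}\label{eq:long}
\text{if row $i$ is long and row $l$ is short, then } u_l\notin\{u_i,\,u_i+1\}.
\end{equation}

We will find distinct real points $x_1,\ldots,x_a\in Z_j^\circ$ and real sections
\begin{equation}\label{eq:rows}
F_i=\sigma_{v_i}+\sum_{u_i\le v<v_i}c_{iv}\sigma_v\qquad(1\le i\le k)
\end{equation}
vanishing at all of them, such that
\begin{itemize}
\item[(i)] the coefficient of $\sigma_{u_i}$ in $F_i$ is nonzero, and
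\item[(ii)] the solution $(c_{iv},x_b)$ of the equations $F_i(x_b)=0$ has no nontrivial first-order deformation.
\end{itemize}
Let us first see that this suffices. By (i), $U=\langle F_1,\ldots,F_k\rangle$ lies in $\Omega^-(I_{j-1})\cap\Omega^+(I_j)$, so we get a real point of $Y_j$. Let $\widetilde U$ be a deformation of $U$ inside this intersection, over the dual numbers. The elements of $\widetilde U$ supported on indices $\ge u_i$ form a direct summand of rank $k-i+1$, and those supported on indices $\le v_i$ form a direct summand of rank $i$. These summands reduce to $\langle F_i,\ldots,F_k\rangle$ and $\langle F_1,\ldots,F_i\rangle$, so they span $\widetilde U$. Their intersection is therefore free of rank one and reduces to $\langle F_i\rangle$. Hence $\widetilde U$ has a basis of the form \eqref{eq:rows} lifting the given one, and (ii) shows that the tangent space of $Y_j$ is zero.

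If $a=0$, we take $F_i=\sigma_{u_i}$ and there is nothing to check. Assume $a\ge1$.

\emph{Elliptic components.} Here $a=1$. Let $l$ be the short row, so that $F_l=\sigma_{u_l}$. The rules $\sE$ and $\sS_h$ guarantee that $\epsilon_{u_l,j}=1$. So $F_l$ has a simple zero $x_1=z_{u_l,j}$ in $Z_j^\circ$, and the equation $F_l(x_1)=0$ fixes $x_1$ to first order. For a long row $i$ we have $F_i=\sigma_{u_i+1}+c\,\sigma_{u_i}$. By \eqref{eq:long} and the distinctness of the $z_{ij}$, neither $\sigma_{u_i}$ nor $\sigma_{u_i+1}$ vanishes at $x_1$. The equation $F_i(x_1)=0$ thus determines a nonzero real number $c$, also to first order.

\emph{Rational components.} By Proposition \ref{prop:series}(1), after trivializing $\cL$ on $Z_j^\circ$ and rescaling each $\sigma_i$ by a nonzero real constant, we have $\sigma_i=x^i(x-i-1)$. The rescaling preserves the Schubert cells. Since $\Lambda(\sigma_i)=0$, a dimension count shows that $\sigma_u,\ldots,\sigma_v$ span the space of polynomials in $\ker\Lambda$ that are divisible by $x^u$ and have degree at most $v+1$.

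Put $P=\prod_b(x-x_b)$. We work over $\RR$ or over the dual numbers, with the reductions of the $x_b$ distinct and nonzero. The conditions on the $F_i$ then say that
\[
F_i=x^{u_i}P\quad\text{(short rows)},\qquad F_i=x^{u_i}(x-c_i)P\quad\text{(long rows)},\qquad \Lambda(F_i)=0,
\]
for some scalars $c_i$. Apply Lemma \ref{lem:laguerre} with $J=\{u_l: l\text{ short}\}$. The short rows determine $P$, and its roots are distinct and positive. This gives real points $x_b\in Z_j^\circ$ that are fixed to first order, and it gives $P(0)\ne0$. For a long row, the remaining equation is
\[
c_i\,\Lambda(x^{u_i}P)=\Lambda(x^{u_i+1}P).
\]
Both values of $\Lambda$ are nonzero, by \eqref{eq:long} and Lemma \ref{lem:laguerre}. So $c_i$ is a uniquely determined nonzero real number. This proves (i) and (ii).
\end{proof}

\begin{example}
A general rational quintic in $\PP^3$ has one quadrisecant. The schedule is $\sR\sR$, and the only secant tableau has $\lambda^1=(1,1)$, so that $I_0=\{0,1\}$, $I_1=\{1,2\}$ and $I_2=\{2,3\}$. The four limiting points are the roots of $x^2-4x+2$ on $Z_1$ and the roots of $x^2-6x+6$ on $Z_2$.
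\end{example}

\subsection{Gluing}

\begin{prop}\label{prop:glue}
For every $T\in\Tab$, the series $V_K$ has a simple secant $(U_T,x_1,\ldots,x_e)$ defined over $K$. These can be chosen so that the subspaces $U_T$ are pairwise distinct.
\end{prop}

\begin{proof}
Let $T=(\lambda^j)$, with $I_j$ and $a_j$ as above. Consider the smooth $R$-scheme
\[
\mathcal A=\prod_{j=1}^M\Big((G_{I_{j-1}}\cap G_{I_j})_R\times(\cX_j^\circ)^{a_j}\Big),
\]
of relative dimension $Mkm+e$. A point of it consists of subspaces $U_1,\ldots,U_M$ and of $a_j$ points on each $\cX_j^\circ$. Let $\mathcal Y\subset\mathcal A$ be cut out by the following equations.
\begin{itemize}
\item[(a)] For every $j$ and every $c\in U_j$, the section $\sum_ic_i\varphi_{ij}$ vanishes at the $a_j$ chosen points of $\cX_j^\circ$.
\item[(b)] For $1\le j<M$, let $B_{uv}$ and $B'_{uv}$ be the coordinates of $U_j$ and $U_{j+1}$ in the chart $G_{I_j}$. Then
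\[
B_{uv}=t^{\alpha_v^j-\alpha_u^j}B'_{uv}\quad(v>u),\qquad\qquad B'_{uv}=t^{\alpha_u^j-\alpha_v^j}B_{uv}\quad(v<u).
\]
\end{itemize}
Locally there are $ke+(M-1)km$ equations, which equals $Mkm+e$ by \eqref{eq:square}.

The exponents in (b) are positive by \eqref{eq:alpha}. At $t=0$, the equations (b) therefore say that $U_j\in\Omega^+(I_j)$ and $U_{j+1}\in\Omega^-(I_j)$. By Lemma \ref{lem:u}(2), we also have $G_{I_0}=\Omega^-(I_0)$ and $G_{I_M}=\Omega^+(I_M)$. Hence the special fiber of $\mathcal Y$ is the scheme $Y_1\times\cdots\times Y_M$. By Lemma \ref{lem:local} it has a real point with zero tangent space. The number of equations equals the relative dimension of $\mathcal A$, so $\mathcal Y$ is \'etale over $R$ at this point. By Hensel's lemma the point lifts to a section $\Spec R\to\mathcal Y$, and $\mathcal Y$ is \'etale over $R$ along this section.

Over $K$, identify $U_j$ with a subspace of $V_K$ by means of the basis $\varphi_{0j},\ldots,\varphi_{rj}$. By \eqref{eq:frames}, the equations (b) say precisely that $U_j$ and $U_{j+1}$ are the same subspace. The generic fiber of $\mathcal Y$ is thus an open subscheme of $Y(V_K)$, and our section gives a $K$-point $(U_T,x_1,\ldots,x_e)$ of $Y(V_K)$ with zero tangent space. The $x_b$ are distinct because their specializations are.

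Finally, $U_T$ determines each $U_j$ as an $R$-point of the Grassmannian, and hence its reduction modulo $t$. This reduction lies in $\Omega^+(I_j)$, and the cells $\Omega^+(I)$ are disjoint. So $U_T$ determines every $I_j$, and by Lemma \ref{lem:u}(1) it determines $T$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{MainThm}
Assume $\rho\ge0$. There is a real triple $(C,L,V)$ such that $\Sec(V)$ consists of $N$ reduced points, all totally real. If $r\ge3$, one can choose $V$ to be an embedding. Then exactly $N$ complex $(e-f-1)$-planes meet $C$ in length at least $e$, and each is real and meets $C$ in exactly $e$ reduced real points.
\end{MainThm}

\begin{proof}
By Propositions \ref{prop:series} and \ref{prop:glue} and Theorem \ref{thm:count}, we have the following data over $K$: a smooth geometrically connected curve of genus $g$ with a rational point, a linear series of degree $d$ and dimension $r$ with injective Petri map, and $N$ rational simple secants with distinct subspaces $U_T$.

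These data are defined over a finitely generated $\RR$-subalgebra $S\subset K$. After inverting one nonzero element of $S$, all of the listed properties hold in every fiber over $\Spec S$. Since $K=\RR((t))$ can be ordered, the Artin--Lang homomorphism theorem \cite[Theorem 4.1.2]{BCR} provides a homomorphism of $\RR$-algebras $S\to\RR$. We thus obtain data of the same kind over $\RR$.

By Lemmas \ref{lem:simple} and \ref{lem:perturb}, a small real deformation keeps the $N$ real simple secants and the distinctness of their subspaces, and makes $\Sec(V)$ finite. If $r\ge3$, it also makes $V$ an embedding. Each simple secant gives a totally real divisor $D_T\in\Sec(V)$. These divisors are distinct, because $V(-D_T)=U_T$. By Proposition \ref{prop:macdonald} the scheme $\Sec(V)$ has length $N$. It is therefore reduced, and the $D_T$ are all of its points.

Suppose $r\ge3$. An $(m-1)$-plane in $\PP^r$ corresponds to a $k$-dimensional subspace $U$ of the complexification of $V$, and it meets $C$ in the base divisor $D_U$ of $U$. If $\deg D_U\ge e$, every subdivisor of $D_U$ of degree $e$ lies in $\Sec(V)$. It is thus some $D_T$, and then $U=U_T$. As the $U_T$ are distinct, $D_U$ has only one subdivisor of degree $e$. If $D_U$ contained $D_T+q$ for a point $q$, we could produce a second one by exchanging $q$ with a different point of $D_T$, which exists since $D_T$ has $e\ge2$ distinct points. Hence $D_U=D_T$, and the planes in question are exactly the $N$ real planes defined by the $U_T$.
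\end{proof}

\section{Further discussion and open problems}\label{sec:open}

\subsection{Auxiliary Schubert conditions}

When $e>kf$, secant planes move in a family, and one gets a finite problem by adding Schubert conditions. An example is the number of trisecants to a space curve that meet a fixed line. The proof of Proposition \ref{prop:macdonald} uses the rectangular shape, and our tableaux do not account for all solutions of such problems.

\begin{problem}
Extend Theorems \ref{thm:main} and \ref{thm:count} to secant planes satisfying general Schubert conditions.
\end{problem}

\subsection{Curves with special moduli}

Macdonald's formula also applies to curves with $\rho<0$, such as complete intersections of large degree, provided that the secant scheme is finite. Our chains produce series with injective Petri map, so they say nothing about these curves.

\begin{problem}
For which pairs of degrees is there a smooth real complete intersection in $\PP^3$ that has Cayley's number of distinct quadrisecants, all totally real?
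\end{problem}

\subsection{Other real counts}

Theorem \ref{thm:main} determines the largest possible number of real secant planes, and of totally real ones.

\begin{problem}
Determine all pairs (number of real secant planes, number of totally real secant planes) that occur for general real series with given $k$, $f$, $g$ and $d$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A. Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{Aslam} S.~Aslam, M.~Faust, J.~D. Hauenstein, J.~Lopez Garcia, B.~Kagy, M.~H. Regan, C.~W. Wampler and A.~Zhang, \emph{Common real secants to pairs of real twisted cubic curves}, arXiv:2603.25003.

\bibitem{Baker} M.~Baker, \emph{Specialization of linear systems from curves to graphs}, with an appendix by B.~Conrad, Algebra Number Theory 2 (2008).

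\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{BP} E.~Brugall\'e and N.~Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. 15 (2013); arXiv:1102.1834.

\bibitem{CHZ} E.~Cotterill, X.~He and N.~Zhang, \emph{Secant planes of a general curve via degenerations}, Geom. Dedicata 211 (2021).

\bibitem{EH83} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983).

\bibitem{EH86} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986).

\bibitem{Farkas} G.~Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. 78 (2008).

\bibitem{Fulton84} W.~Fulton, \emph{Introduction to Intersection Theory in Algebraic Geometry}, CBMS Regional Conf. Ser. Math. 54, Amer. Math. Soc., 1984.

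\bibitem{FultonIT} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. 58 (1985).

\bibitem{IN} A.~Iserles and S.~P. N{\o}rsett, \emph{On the theory of biorthogonal polynomials}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{Kleiman} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem{Macdonald} I.~G. Macdonald, \emph{Some enumerative formulae for algebraic curves}, Proc. Cambridge Philos. Soc. 54 (1958).

\bibitem{Osserman} B.~Osserman, \emph{Linear series over real and $p$-adic fields}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{RTV} F.~Ronga, A.~Tognoli and T.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem{Shustin} E.~Shustin, \emph{Real plane algebraic curves with prescribed singularities}, Topology 32 (1993).

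\bibitem{Sottile} F.~Sottile, \emph{Enumerative real algebraic geometry}, in Algorithmic and Quantitative Real Algebraic Geometry, DIMACS Ser. 60, Amer. Math. Soc., 2003; arXiv:math/0107179.

\bibitem{Vakil} R.~Vakil, \emph{Schubert induction}, Ann. of Math. 164 (2006).

\bibitem{Welters} G.~E. Welters, \emph{A theorem of Gieseker--Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\end{thebibliography}

\end{document}
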